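\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ALG}{\mathrm{ALG}}

\title{A Fourfold Smaller Exponent for Approximating\\ the $2\to q$ Norm, and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
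For $X\in\R^{n\times d}$, the norm $\norm{X}_{2\to q}$ is the largest value of $\norm{Xv}_q$ over Euclidean unit vectors $v$.
For even $q\ge4$, the best known polynomial-time approximation factor is $d^{(q-2)/(4q)}$, due to Hopkins and Tiegel.
We give a deterministic polynomial-time algorithm with factor $d^{(q-2)/(16q)+\eps}$, for every fixed $\eps>0$.
For the $2\to4$ norm this lowers the factor from $d^{1/8}$ to $d^{1/32+\eps}$.
The upper bound is the value of a single tensor network of constant size, built from the $q$-th moment tensor of the rows.

The algorithm also finds a vector attaining the guarantee, and the upper bound has a constant-degree sum-of-squares proof.
This improves known guarantees for finding analytically sparse vectors and for robust mean estimation under bounded moments.
Whether the factor $d^{\eps}$ is achievable remains open.
\end{abstract}

\section{Introduction}

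This paper is about approximating
\[
  \norm{X}_{2\to q}=\max_{\norm{v}_2=1}\norm{Xv}_q
\]
for a matrix $X\in\R^{n\times d}$ and an even integer $q\ge4$.
We call $\ALG(X)$ a \emph{$\gamma$-approximation} if $\norm{X}_{2\to q}\le\ALG(X)\le\gamma\norm{X}_{2\to q}$ for every $X$.
Such an algorithm separates matrices of norm at most $1$ from matrices of norm larger than $\gamma$.

\paragraph{Algorithmic statistics, Small Set Expansion, and QMA(2).}
If the rows of $X$ are data points, then $\frac1n\norm{X}_{2\to q}^q$ is their largest $q$-th moment in any direction.
Certified bounds on this quantity drive many algorithms for robust estimation and clustering \cite{HL18,KSS18}.
If the columns of $X$ are orthonormal, the norm measures how concentrated a vector in their span can be.
In this form it characterizes small set expansion of graphs \cite{BBH12}.
It is also tied to optimization over separable quantum states, and hence to $\mathrm{QMA}(2)$ \cite{BBH12,HM13}.

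\paragraph{Best approximation factor in polynomial time?}
Under the Exponential Time Hypothesis, no polynomial-time algorithm approximates the $2\to4$ norm within $\exp(\log^c n)$ for a constant $c<1/2$ \cite{BBH12}.
All known polynomial-time algorithms lose a power of $d$.
The smallest power so far is due to Hopkins and Tiegel \cite{HT26}, who obtain $d^{1/4-1/(2q)}$.
They show that their approach cannot give less than $d^{1/8}$ for $q=4$, and they ask how far the exponent can be lowered.

\paragraph{Our contribution.}
We divide their exponent by four, up to an arbitrarily small additive loss, for every even $q$.

\begin{theorem}[See Theorem~\ref{thm:full} for the full version]\label{thm:main}
Fix an even $q\ge4$ and $\eps>0$, and let
\[
  \gamma=d^{\frac{q-2}{16q}+\eps}.
\]
A deterministic polynomial-time algorithm computes a $\gamma$-approximation of $\norm{X}_{2\to q}$, together with a unit vector $\hat v$ satisfying $\norm{X\hat v}_q\ge\norm{X}_{2\to q}/\gamma$.
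\end{theorem}

The price is a much larger running time.
The exponent of our polynomial is $(q+1/\eps)^{O(q+1/\eps)}$, whereas the algorithm of \cite{HT26} takes time $O(n^2d^2+nd^3)$.

\paragraph{Previous polynomial-time algorithms.}
Table~\ref{tab:compare} lists the earlier multiplicative guarantees; its first three rows are as reported in \cite{HT26}.
The algorithms of Guth, Maldague, and Urschel \cite{GMU25} and of Hopkins and Tiegel evaluate $\norm{Xu}_q$ on a list of \emph{proxy directions} $u$, and prove that the best of them is not far from optimal.
Our search algorithm has the same form, with a different list and analysis.

\begin{table}[ht]
\centering
\caption{Exponents $c$ for which a $d^c$-approximation is computable in polynomial time.}
\label{tab:compare}
\begin{tabular}{@{}lcc@{}}
\toprule
Algorithm & even $q\ge4$ & $q=4$\\
\midrule
Flattening the moment tensor & $1/4$ & $1/4$\\
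\cite{GMU25} after row sparsification & $(q-2)/(4(q-1))$ & $1/6$\\
\cite{HT26} & $(q-2)/(4q)$ & $1/8$\\
Theorem~\ref{thm:main} & $(q-2)/(16q)+\eps$ & $1/32+\eps$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Limitations of the certificate.}
We do not obtain a $d^{\eps}$-approximation, and a better analysis of our certificate cannot give one.
On Gaussian moments it overestimates the norm by a factor $\Omega_q(d^{(q-2)/(16q)})$; see Appendix~\ref{app:tight}.
This is a limitation of one certificate and not a hardness result.

\paragraph{Relation to Small Set Expansion.}
Suppose a $d$-dimensional subspace of $\R^n$ contains a vector $h\ne0$ with $\E_i h_i^4\ge\delta^{-1}(\E_i h_i^2)^2$.
Applied to an orthonormal basis, Theorem~\ref{thm:main} finds a nonzero $g$ in the subspace with
\[
  \E_i g_i^4\ge d^{-1/8-4\eps}\,\delta^{-1}\,(\E_i g_i^2)^2 .
\]
Barak, Kelner, and Steurer \cite{BKS14} obtain the factor $\Omega(d^{-1/3})$ in place of $d^{-1/8-4\eps}$, assuming that $h$ is close to a $0/1$ vector.
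Their bound was not superseded by \cite{HT26}, which gives $d^{-1/2}$.
In the reduction from Small Set Expansion \cite{BBH12}, $d$ is the number of large eigenvalues of the graph and $\delta$ is the measure of a non-expanding set.
The range of $\delta$ that can be handled thus grows from about $d^{-1/3}$ to about $d^{-1/8}$.

\subsection{Corollaries for Algorithmic Statistics and General Hypercontractive Norms}

\paragraph{Algorithmic statistics.}
Statistical applications call for a moment bound that a semidefinite program can verify.
Our bound is of this kind.
Below, $\gamma$ is as in Theorem~\ref{thm:main}.

\begin{theorem}[See Theorem~\ref{thm:sos} for the full version]\label{thm:sosintro}
Suppose $\E_i\ip{x_i,v}^q\le1$ for all unit vectors $v$.
Then the inequality $\E_i\ip{x_i,v}^q\le\gamma^q$ has a sum-of-squares proof from the axiom $\norm{v}_2^2=1$, of degree depending only on $q$ and $\eps$.
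\end{theorem}

The degree is larger than that of the certificates in \cite{HT26}.
We therefore work out one application in full, in Appendix~\ref{app:mean}.

\begin{corollary}\label{cor:mean}
Let $x_1,\dots,x_n\in\R^d$ have mean $\mu$ and satisfy $\E_i\ip{x_i-\mu,v}^q\le1$ for all unit $v$.
Suppose an adversary replaces an $\eta$-fraction of the points, where $\eta\le1/40$.
From the corrupted points one can compute in polynomial time a vector $\hat\mu$ with $\norm{\hat\mu-\mu}_2=O(\gamma\,\eta^{1-1/q})$.
\end{corollary}

For $q=4$ the error is $O(d^{1/32+\eps}\eta^{3/4})$, compared with $O(d^{1/8}\eta^{3/4})$ in \cite{HT26}.
It beats the error $O(\sqrt\eta)$ of second-moment methods \cite{DKK17} once $\eta\ll d^{-1/8-4\eps}$, where previously $\eta\ll d^{-1/2}$ was needed.

\paragraph{Corollaries for general hypercontractive norms.}
Let $\norm{X}_{p\to q}=\max_{\norm{v}_p=1}\norm{Xv}_q$.
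The norm comparison used in \cite{HT26} carries our improvement over to these norms.

\begin{corollary}\label{cor:pq}
For $1\le p\le q$, a $d^{|1/p-1/2|}\gamma$-approximation of $\norm{X}_{p\to q}$ is computable in polynomial time.
\end{corollary}

\subsection{Related Works}

\paragraph{Other works on $p\to q$ norms.}
Additive approximations appear in \cite{BBH12,BH15,ABH26}.
Jeronimo, Wu, and Xu \cite{JWX26} obtain a $(1+\eps)$-approximation of the $2\to4$ norm from sum-of-squares of degree $O(\sqrt n/\eps)$.
For hardness results we refer to \cite{BGG23}.

\paragraph{Sources of the techniques.}
The partial contractions $M_\psi$ below generalize the matrices used in \cite{HT26}.
That paper also proposes their higher Schatten norms as a route to better factors, and our \emph{ring} is the tensor that computes such a norm.
The multiplicativity of hypercontractive norms under tensor products goes back to Bonami \cite{Bon70}; it is used for hardness amplification in \cite{BBH12,BGG23}.
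We combine it with Finner's generalization of H\"older's inequality \cite{Fin92}.
Doubling a structure one coordinate at a time is the Cauchy--Schwarz argument behind box norms \cite{Gow07} and graph norms \cite{Hat10,CL17}.
Tensor networks have been used to design average-case spectral algorithms \cite{MW19} and convergent hierarchies for the injective norm \cite{WRG26}.
To our knowledge, the grid certificate and the bound on the hypercube network in Lemma~\ref{lem:cube} are new.

\section{Technical Overview}

\subsection{Notation and Set-Up}\label{sec:notation}

Let $x$ be a uniformly random row of $X$, and put
\[
  T=\E x^{\otimes q},\qquad f(v)=\E\ip{x,v}^q,\qquad \lambda=\max_{\norm{v}=1}f(v)=\tfrac1n\norm{X}_{2\to q}^q .
\]
An unmarked $\norm{\cdot}$ is the Euclidean norm of the entries of a vector or tensor.
We write $e_1,\dots,e_d$ for the standard basis vectors and $I$ for the $d\times d$ identity matrix.

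\paragraph{Networks.}
The indices of a tensor are called \emph{legs}, and each ranges over $[d]$.
A \emph{network} is a finite collection of tensors in which some pairs of legs are joined by edges.
Its value is obtained by multiplying the tensors and summing over one index for each edge.
This value is a tensor on the remaining, \emph{open}, legs, and we identify the network with it.
Every copy of $T$ in a network can be replaced by an independent random row placed on all $q$ of its legs, followed by an expectation.

\paragraph{Contractions.}
View a tensor $\psi$ with $k$ legs as a vector in $\R^{d^k}$.
Let $\xi$ be the tensor product of $k$ independent random rows, and define
\[
  M_\psi=\E\ip{\xi,\psi}^{q-2}\,\xi\xi^\top .
\]
This $d^k\times d^k$ matrix is positive semidefinite because $q$ is even.

\paragraph{Rings.}
Fix an integer $t\ge2$ and let $m=t(q-2)$.
Split $[m]$ into consecutive blocks $B_1,\dots,B_t$ of size $q-2$.
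The \emph{ring} $C$ consists of $t$ copies $T_1,\dots,T_t$ of $T$, joined in a cycle.
Each $T_s$ has $q-2$ open legs, which we label by $B_s$.
So $C$ has $m$ open legs.

Take $m$ copies of a tensor $\psi$ with $k$ legs, and take $k$ rings.
Join leg $j$ of the $c$-th copy of $\psi$ to leg $c$ of the $j$-th ring.
We call this \emph{closing $\psi$ with rings}.
Let $\xi_s$ be the tensor product of the rows that replace the $k$ copies of $T_s$, and set $\xi_{t+1}=\xi_1$.
The value of the closed network is
\begin{equation}\label{eq:closure}
  \E\prod_{s=1}^t\ip{\xi_s,\xi_{s+1}}\ip{\xi_s,\psi}^{q-2}=\tr M_\psi^t .
\end{equation}

\subsection{Approximation Algorithms for the \texorpdfstring{$2\to4$}{2-to-4} Norm}

In this informal overview $q=4$, so $m=2t$, and $t$ is a large constant.
We scale $X$ so that $f\le1$ on all proxy directions.
The goal is to deduce $\lambda\le d^{1/8+O(1/t)}$.
Throughout, $v$ is a unit vector with $f(v)=\lambda$.

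\paragraph{Comparing two bounds for a ring.}
The optimality of $v$ gives a lower bound on \eqref{eq:closure}.
If $\psi$ is a tensor that we can compute, the proxy directions give an upper bound:
\[
  \lambda^{kt}\ip{\psi,v^{\otimes k}}^m\le\tr M_\psi^t\le d^k\norm{\psi}^m .
\]
Taking $m$-th roots,
\begin{equation}\label{eq:overlap}
  \lambda^{k/2}\,|\ip{\psi,v^{\otimes k}}|\le d^{k/m}\norm{\psi} .
\end{equation}
So it is enough to compute a tensor that is well correlated with a tensor power of the unknown $v$.
The choice $\psi=I$ yields $\lambda\le d^{1/2+1/t}$, which is essentially the bound of \cite{HT26}.

\paragraph{The ring as a test tensor.}
The ring is a better choice of $\psi$.
It satisfies $\ip{C,v^{\otimes m}}=\tr M_v^t\ge\lambda^{m/2}$.
Also $\norm{C}^2$ is what we get by closing $I$ with rings, so $\norm{C}\le d^{m/4+1}$.
Now \eqref{eq:overlap} gives $\lambda\le d^{1/4+O(1/t)}$, which is already a $d^{1/16+\eps}$-approximation.

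\paragraph{Closing one leg at a time.}
Inequality \eqref{eq:overlap} closes all legs of $\psi$ at once.
Instead we can close only the first leg of $C$, which produces $m$ copies of $C$.
We then close all their second legs, and so on.
The result is a network on the grid $[m]^m$, and its value is our certificate.

Each leg of $C$ still earns a factor $\lambda^{1/2}$.
What changes is the right-hand side of \eqref{eq:overlap}.
The norm $\norm{C}$, which joins two copies of $C$ along all legs, is replaced by the $2^m$-th root of a network with one copy of $C$ at each vertex of the hypercube $\{0,1\}^m$.

\paragraph{Bounding the hypercube.}
The main step shows that only the odd vertices of the hypercube must be paid for.
A copy of $T$ can be absorbed at no cost if three of its legs lead to three \emph{different} components of the network built so far.
We start from the rings at the odd vertices and add the even rings one copy of $T$ at a time.
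If the coordinates are processed in order, the components are subcubes, and every new copy of $T$ meets three different ones.
This replaces $\norm{C}$ by roughly $\norm{C}^{1/2}\approx d^{m/8}$.
We obtain $\lambda^{m}\le d^{m/8+2}$, as desired.

\subsection{Open Questions}

\paragraph{Better approximation factors.}
The main question is still whether a $d^\eps$-approximation is possible in polynomial time.
For Gaussian moments, a network of copies of $T$ without open legs has value at least $d^r$ whenever its edges can be partitioned into $r$ cycles.
A better certificate of our form therefore needs a network with few edge-disjoint cycles.
Regular graphs of large girth have this property.
For general graphs of this kind we can prove neither the lower bound in terms of $\lambda$ nor a strong enough upper bound.

\paragraph{Smaller networks.}
Our network has size exponential in $1/\eps$, and the sum-of-squares degree is correspondingly large.
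It would be interesting to get the same factor with degree polynomial in $q$ and $1/\eps$.

\section{Approximating \texorpdfstring{$2\to q$}{2-to-q} Norms}

We keep the notation of Section~\ref{sec:notation} and put $N=2t\,m^m$.

\begin{theorem}\label{thm:full}
Let $q\ge4$ be even and $t\ge2$.
Given $X$, a deterministic algorithm computes in time $O_{q,t}(1)\cdot(n+d)^{O(qN)}$ a number $Z\ge0$ and a list $L$ of unit vectors such that
\[
  \lambda\ \le\ Z^{1/N}\ \le\ d^{\frac{q-2}{16}+\frac1t}\cdot\max_{u\in L}f(u).
\]
\end{theorem}

To deduce Theorem~\ref{thm:main}, take $t=\max\{2,\lceil1/(q\eps)\rceil\}$.
Output $\ALG(X)=(nZ^{1/N})^{1/q}$ and the vector of $L$ that maximizes $f$.

\paragraph{The certificate.}
For $S\subseteq[m]$ we define a network $G_S$ without open legs.
Let $\Omega_S=\prod_{i=1}^m\Omega^{(i)}$, where $\Omega^{(i)}=[m]$ for $i\in S$ and $\Omega^{(i)}=\{0,1\}$ for $i\notin S$.
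A \emph{line in direction $i$} is a maximal set of points of $\Omega_S$ that agree outside coordinate $i$.
Place a ring at every point, and treat each line in direction $i$ as follows.
\begin{itemize}
\item If $i\in S$, add a new ring for the line. For every point $\omega$ on the line, join leg $i$ of the ring at $\omega$ to leg $\omega_i$ of the new ring.
\item If $i\notin S$, the line has two points. Join the $i$-th legs of their rings to each other.
\end{itemize}
Let $Z_S$ be the value of $G_S$.
The certificate is $Z=Z_{[m]}$.
The network $G_{[m]}$ has $m^m$ points and $m^m$ lines, so it contains exactly $N$ copies of $T$.
No $G_S$ contains more.
At the other extreme, $G_\emptyset$ is the hypercube network.

\paragraph{The list.}
Consider all networks with exactly one open leg that consist of at most $N$ copies of $T$, where any leg may also be joined to a row of $X$ or to a standard basis vector.
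The list $L$ contains the nonzero values of these networks, the nonzero rows of $X$, and the standard basis vectors, all normalized.
Let
\[
  b=\max_{u\in L}f(u).
\]

A \emph{fiber} of a tensor is a vector obtained by placing rows or standard basis vectors on all but one of its legs.
We call a tensor \emph{admissible} if each of its fibers is a scalar multiple of a vector in $L$.
Every fiber $u$ of an admissible tensor satisfies $f(u)\le b\norm{u}^q$.
By construction, the following are admissible: the matrix $I$, tensor products of standard basis vectors, and all networks of at most $N$ copies of $T$ with standard basis vectors on some legs.

\medskip
The proof uses three lemmas, which we establish afterwards.

\begin{lemma}\label{lem:lower}
Let $v$ be a unit vector with $f(v)=\lambda$. Every tensor $\psi$ with $k$ legs satisfies
\[
  \tr M_\psi^t\ge\lambda^{kt}\ip{\psi,v^{\otimes k}}^m .
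\]
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $\psi$ be an admissible tensor with $k$ legs.
Suppose that $M_\psi^je$ is admissible for all $0\le j\le t$ and all standard basis vectors $e$ of $\R^{d^k}$.
Then
\[
  \tr M_\psi^t\le d^k\,b^{kt}\norm{\psi}^m .
\]
\end{lemma}

\begin{lemma}\label{lem:cube}
The hypercube network satisfies $Z_\emptyset\le\bigl(d\,b^t\norm{C}\bigr)^{2^{m-1}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
We bound $Z$ from below and from above, and then account for the running time.

\medskip\noindent\textbf{Lower bound on $Z$.}
For $0\le j\le m$ and $u\in\R^d$, define a number $Y_j(u)$ as follows.
Place a ring at every point of $[m]^j$, and add a ring for each line in directions $1,\dots,j$, joined as in $G_{[m]}$.
Put $u$ on legs $j+1,\dots,m$ of the ring at every point.
Let $Y_j(u)$ be the value of this network.
Then $Y_0(u)=\tr M_u^t$ and $Y_m(u)=Z$.

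For $j\ge1$, delete the rings of the lines in direction $j$.
What remains is $m$ identical networks $\psi$, one for each value of the $j$-th coordinate.
The open legs of $\psi$ are the $j$-th legs of its $k=m^{j-1}$ points.
By \eqref{eq:closure},
\begin{equation}\label{eq:slice}
  Y_j(u)=\tr M_\psi^t,\qquad Y_{j-1}(u)=\ip{\psi,u^{\otimes k}} .
\end{equation}
Take $u=v$, a maximizer of $f$.
Lemma~\ref{lem:lower} gives $Y_0\ge\lambda^t$ and $Y_j\ge\lambda^{tm^{j-1}}Y_{j-1}^m$.
By induction,
\[
  Y_j\ge\lambda^{\nu_j},\qquad \nu_j=t(m+j)m^{j-1}.
\]
Since $\nu_m=N$, we get $Z\ge\lambda^N$.

\medskip\noindent\textbf{From the grid to the hypercube.}
Let $i\in S$ and $k=|\Omega_S|/m$.
Deleting from $G_S$ the rings of the lines in direction $i$ leaves $m$ copies of a network $\psi$ with $k$ open legs.
Cutting the edges in direction $i$ of $G_{S\setminus\{i\}}$ leaves two copies of the same $\psi$.
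Therefore
\[
  Z_S=\tr M_\psi^t,\qquad Z_{S\setminus\{i\}}=\norm{\psi}^2 .
\]
In particular every $Z_S$ is nonnegative.
The tensors $\psi$ and $M_\psi^je$ are subnetworks of $G_S$ with standard basis vectors on some legs, so they are admissible.
Lemma~\ref{lem:upper} gives
\[
  Z_S\le(d\,b^t)^k\,Z_{S\setminus\{i\}}^{m/2}.
\]
Write $z_S=Z_S^{1/|\Omega_S|}$.
Since $|\Omega_S|=mk$ and $|\Omega_{S\setminus\{i\}}|=2k$, this says that $z_S\le(d\,b^t)^{1/m}z_{S\setminus\{i\}}$.
Removing all $m$ directions in turn, we obtain
\begin{equation}\label{eq:gridcube}
  z_{[m]}\le d\,b^t\,z_\emptyset .
\end{equation}

\medskip\noindent\textbf{Upper bound on $Z$.}
Closing the two-leg tensor $I$ with rings joins two rings leg by leg.
Hence $\norm{C}^2=\tr M_I^t$.
Each $M_I^je$ is a network of $2j\le N$ copies of $T$ and two basis vectors, so Lemma~\ref{lem:upper} applies with $k=2$.
As $\norm{I}=\sqrt d$, it gives
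\[
  \norm{C}\le d\,b^t\,d^{m/4}.
\]
By Lemma~\ref{lem:cube}, $z_\emptyset\le(d\,b^t\norm{C})^{1/2}\le d\,b^t\,d^{m/8}$.
With \eqref{eq:gridcube} and $m=t(q-2)$, we conclude that
\[
  Z^{1/N}=z_{[m]}^{1/(2t)}\le\bigl(d^2\,b^{2t}\,d^{m/8}\bigr)^{1/(2t)}=b\cdot d^{\frac{q-2}{16}+\frac1t}.
\]

\medskip\noindent\textbf{Runtime.}
A network with at most $N$ copies of $T$ can be evaluated by averaging over at most $n^N$ choices of rows.
The list is built from $O_{q,t}(1)$ network shapes, each with at most $(n+d)^{qN}$ choices of attached vectors.
Because $q$ is even, $Z$ and the ratios $f(u)/\norm{u}^q$ can be computed exactly for rational input.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:lower}.}
We may assume $\lambda>0$.
The Lagrange condition at $v$ reads $\E\ip{x,v}^{q-1}x=\lambda v$.
For $V=v^{\otimes k}$, independence gives $\E\ip{\xi,V}^{q-1}\xi=\lambda^kV$ and $\E\ip{\xi,V}^q=\lambda^k$.
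By H\"older's inequality,
\[
  \lambda^k|\ip{\psi,V}|
  =\bigl|\E\ip{\xi,\psi}\ip{\xi,V}^{q-1}\bigr|
  \le\bigl(\E\ip{\xi,\psi}^{q-2}\ip{\xi,V}^2\bigr)^{\frac1{q-2}}\bigl(\E\ip{\xi,V}^q\bigr)^{\frac{q-3}{q-2}} .
\]
Rearranging, $V^\top M_\psi V\ge\lambda^k\ip{\psi,V}^{q-2}$.
Since $M_\psi$ is positive semidefinite and $V$ is a unit vector, $\tr M_\psi^t\ge(V^\top M_\psi V)^t$. \qed

\paragraph{Merging components.}
Lemmas~\ref{lem:upper} and \ref{lem:cube} both follow from one inequality, Lemma~\ref{lem:merge} below.
It rests on two standard facts.
We write $\psi[y_1,\dots,y_r]$ for the tensor obtained by placing the vectors $y_1,\dots,y_r$ on $r$ specified legs of $\psi$.

\begin{fact}\label{fact:hyper}
If $\psi$ is admissible and $y_1,\dots,y_r$ are independent random rows, then
\[
  \E\norm{\psi[y_1,\dots,y_r]}^q\le b^r\norm{\psi}^q .
\]
\end{fact}

\begin{proof}
Fix $y_1,\dots,y_{r-1}$ and let $\phi=\psi[y_1,\dots,y_{r-1}]$.
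Then $\norm{\phi[y_r]}^2=\sum_\alpha\ip{\phi_\alpha,y_r}^2$, where $\alpha$ ranges over the indices of the remaining legs and each $\phi_\alpha$ is a fiber of $\psi$.
By the triangle inequality in $L_{q/2}$,
\[
  \Bigl(\E_{y_r}\norm{\phi[y_r]}^q\Bigr)^{2/q}\le\sum_\alpha f(\phi_\alpha)^{2/q}\le b^{2/q}\norm{\phi}^2 .
\]
Raise this to the power $q/2$ and use induction on $r$.
\end{proof}

\begin{fact}[Finner \cite{Fin92}]\label{fact:finner}
Let $F_0,\dots,F_p$ be nonnegative functions of independent random variables $y_1,\dots,y_r$.
Suppose each $y_s$ is an argument of at most $q$ of the functions.
Then $\E\prod_jF_j\le\prod_j(\E F_j^q)^{1/q}$.
\end{fact}

\begin{proof}
Apply H\"older's inequality in $y_r$ to the at most $q$ factors that depend on it.
This replaces each of them by $(\E_{y_r}F_j^q)^{1/q}$.
Then use induction on $r$.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\psi_1,\dots,\psi_p$ be admissible tensors.
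Form a network $\Phi$ by adding $r$ copies of $T$.
Each copy is joined by one edge to each of $q-1$ distinct members of the list $\psi_1,\dots,\psi_p$, and its last leg is open.
Unused legs of the $\psi_j$ stay open.
If $\Phi$ is admissible, then
\[
  \norm{\Phi}\le b^r\prod_{j=1}^p\norm{\psi_j}.
\]
\end{lemma}

\begin{proof}
Replace the new copies of $T$ by independent rows $y_1,\dots,y_r$.
Let $J_j\subseteq[r]$ index the copies joined to $\psi_j$.
Up to the order of the legs,
\[
  \Phi=\E\ y_1\otimes\dots\otimes y_r\otimes\bigotimes_{j}\psi_j[y_{J_j}] .
\]
Take the inner product with $\Phi$ and apply Cauchy--Schwarz on the unused legs:
\[
  \norm{\Phi}^2\le\E\ \norm{\Phi[y_1,\dots,y_r]}\prod_j\norm{\psi_j[y_{J_j}]} .
\]
Each $y_s$ occurs in the first factor and in exactly $q-1$ others.
Facts~\ref{fact:finner} and \ref{fact:hyper} bound the right-hand side by
\[
  b^{r/q}\norm{\Phi}\prod_jb^{|J_j|/q}\norm{\psi_j}=b^r\norm{\Phi}\prod_j\norm{\psi_j},
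\]
since $\sum_j|J_j|=(q-1)r$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:upper}.}
Let $w=M_\psi^je$ with $j<t$.
The network $M_\psi w$ consists of $w$, of $q-2$ copies of $\psi$, and of $k$ copies of $T$.
Each copy of $T$ is joined once to $w$ and once to every copy of $\psi$.
Lemma~\ref{lem:merge} gives $\norm{M_\psi w}\le b^k\norm{\psi}^{q-2}\norm{w}$.
Iterating, $\norm{M_\psi^te}\le b^{kt}\norm{\psi}^m$.
This bounds each of the $d^k$ diagonal entries of $M_\psi^t$. \qed

\paragraph{Proof of Lemma~\ref{lem:cube}.}
Call a point of $\{0,1\}^m$ even or odd according to the sum of its coordinates.
In the ring at every even point, replace the edge between $T_t$ and $T_1$ by $\sum_{a=1}^de_a\otimes e_a$.
This writes $Z_\emptyset$ as a sum of $d^{2^{m-1}}$ terms.
In each term, the odd points still carry rings, and each even point $\omega$ carries a path
\[
  e_{a(\omega)},\ T_1,\ \dots,\ T_t,\ e_{a(\omega)} .
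\]
It suffices to bound each term by $(b^t\norm{C})^{2^{m-1}}$.

Fix a term.
For $0\le s\le t$, an \emph{$s$-cell} is a subcube in which the coordinates in $B_1\cup\dots\cup B_s$ are free and the others are fixed.
For an $s$-cell $Q$, let $\Phi_Q$ be the subnetwork consisting of
\begin{itemize}
\item the rings at the odd points of $Q$, and
\item the initial segments $e_{a(\omega)},T_1,\dots,T_s$ of the paths at the even points $\omega$ of $Q$.
\end{itemize}
Every $\Phi_Q$ is admissible.
An edge between two different points joins an odd ring to some $T_{s'}$ on an even path, and its direction lies in $B_{s'}$.
For $s'\le s$ such an edge stays inside an $s$-cell.
Hence no edge connects the subnetworks of two different $s$-cells.

Let $Q$ be an $s$-cell with $s\ge1$.
It is the disjoint union of $2^{q-2}$ cells of level $s-1$.
We obtain $\Phi_Q$ from their subnetworks by adding the copy $T_s$ of each even point $\omega\in Q$.
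This copy is joined along its path to the $(s-1)$-cell containing $\omega$.
For each $i\in B_s$, it is also joined to the $(s-1)$-cell containing the neighbor of $\omega$ in direction $i$.
These $q-1$ cells are distinct, because the coordinates in $B_s$ are constant on each $(s-1)$-cell.
The last leg of the copy continues along the path and is open in $\Phi_Q$.

So Lemma~\ref{lem:merge} applies to $\Phi_Q$, with $r$ equal to the number of even points of $Q$.
Multiplying over all $s$-cells gives
\[
  \prod_{s\text{-cells }Q}\norm{\Phi_Q}\ \le\ b^{2^{m-1}}\prod_{(s-1)\text{-cells }Q}\norm{\Phi_Q}.
\]
A $0$-cell is a single point, and its subnetwork is either $C$ or a basis vector.
The product for $s=0$ is therefore $\norm{C}^{2^{m-1}}$.
The only $t$-cell is the whole cube, and our term is one entry of its tensor.
That entry is at most $b^{t2^{m-1}}\norm{C}^{2^{m-1}}$ in absolute value. \qed

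\subsection{Sum-of-Squares Certificate}

A \emph{degree-$\ell$ sum-of-squares proof} of $P(v)\ge0$ from $\norm{v}^2=1$ is an identity $P=\sigma+(\norm{v}^2-1)h$.
Here $\sigma$ is a sum of squares of polynomials, and both summands have degree at most $\ell$.

\begin{theorem}\label{thm:sos}
Let $q\ge4$ be even and let $t\ge2$ be a power of two.
There is $\ell=\ell(q,t)$ such that, for every $X$, the inequality $f(v)\le Z^{1/N}$ has a degree-$\ell$ sum-of-squares proof from $\norm{v}^2=1$.
\end{theorem}

By Theorem~\ref{thm:full}, $Z^{1/N}\le d^{(q-2)/16+1/t}\lambda$, so Theorem~\ref{thm:sosintro} follows.
Only the lower bound on $Z$ has to be redone.
Its proof used that $v$ is a critical point of $f$, which is not available for a formal variable.
We substitute the rescaled gradient of $f$ for $v$ in the appropriate places.

\begin{proof}
We may assume $X\ne0$, so that $f\ne0$ and $Z>0$.
Write $f=f(v)$.
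We work with rational functions of $v$ whose denominators are powers of $f$.
Write $P\succeq P'$ if, for some even $\kappa$, the function $f^\kappa(P-P')$ is a sum of squares of polynomials plus a polynomial multiple of $\norm{v}^2-1$.
The functions $P\succeq0$ are closed under sums and products, and they include $f$ and all squares.
In particular, $P\succeq P'\succeq0$ implies $P^j\succeq(P')^j$.
In every step below, $\kappa$ and the degrees are bounded in terms of $q$ and $t$ alone.

Define
\[
  u=\frac1f\,\E\ip{x,v}^{q-1}x .
\]
Then $\ip{u,v}=1$.
Modulo $\norm{v}^2-1$ we have $\norm{u}^2-1=\norm{u-v}^2$, so $\norm{u}^2\succeq1$.

\medskip\noindent\textbf{A substitute for Lemma~\ref{lem:lower}.}
Let $\psi$ have $k$ legs, with entries that are polynomials in $u$.
We claim that
\begin{equation}\label{eq:soslower}
  \tr M_\psi^t\succeq f^{kt}\ip{\psi,u^{\otimes k}}^m .
\end{equation}
Put $V=v^{\otimes k}$, $h=\ip{\psi,u^{\otimes k}}$ and $r=q-2$.
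As $r$ is even, the binary form $\alpha^r-r\alpha\beta^{r-1}+(r-1)\beta^r$ is nonnegative, and hence a sum of squares.
Substitute $\alpha=\ip{\xi,\psi}$ and $\beta=h\ip{\xi,V}$, multiply by $\ip{\xi,V}^2$, and average over $\xi$.
Using $\E\ip{\xi,V}^{q-1}\xi=f^ku^{\otimes k}$ and $\E\ip{\xi,V}^q=f^k$, we get
\[
  V^\top M_\psi V\succeq rf^kh^r-(r-1)f^kh^r=f^kh^r\succeq0 .
\]
For any symmetric matrix $A$, the following identities hold modulo $\norm{v}^2-1$:
\[
  V^\top A^2V-(V^\top AV)^2=\norm{AV-(V^\top AV)V}^2,\qquad
  \tr A^2-V^\top A^2V=\norm{A-AVV^\top}^2 .
\]
Apply the first to $A=M_\psi,M_\psi^2,M_\psi^4,\dots,M_\psi^{t/2}$ and the second to $A=M_\psi^{t/2}$.
This gives $\tr M_\psi^t\succeq(V^\top M_\psi V)^t\succeq f^{kt}h^m$, which is \eqref{eq:soslower}.

\medskip\noindent\textbf{Induction over the grid.}
Taking $\psi=u$ in \eqref{eq:soslower} gives $Y_0(u)\succeq f^t\norm{u}^{2m}\succeq f^t$.
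By \eqref{eq:slice} and \eqref{eq:soslower}, $Y_j(u)\succeq f^{tm^{j-1}}Y_{j-1}(u)^m$.
As before, $Y_j(u)\succeq f^{\nu_j}$ for all $j$.
Since $Y_m(u)=Z$, we obtain $Z\succeq f^N$.

\medskip\noindent\textbf{Removing the multiplier.}
Let $y=f/Z^{1/N}$, which is a sum of squares of polynomials.
We have shown that $y^\kappa(1-y^N)\ge0$ has a sum-of-squares proof, for some bounded $\kappa$.
Summing geometric series gives the identity
\[
  1-y=\frac1N\,y^\kappa(1-y^N)+\frac{(1-y)^2}{N}\sum_{i=0}^{N-1}\ \sum_{j=0}^{\kappa+i-1}y^j .
\]
The last term is a sum of squares.
This proves $1-y\ge0$ in bounded degree.
\end{proof}

\subsection{Interpolation to Other Hypercontractive Norms}

\begin{proof}[Proof of Corollary~\ref{cor:pq}]
For nonzero $w\in\R^d$, the ratio $\norm{w}_2/\norm{w}_p$ lies in an interval $[c_1,c_2]$ with $c_2/c_1=d^{|1/p-1/2|}$.
Let $\hat v$ be the vector from Theorem~\ref{thm:main}.
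Then
\[
  \norm{X}_{p\to q}\le c_2\norm{X}_{2\to q}\le c_2\gamma\norm{X\hat v}_q
  \le\frac{c_2}{c_1}\,\gamma\,\frac{\norm{X\hat v}_q}{\norm{\hat v}_p}
  \le\frac{c_2}{c_1}\,\gamma\,\norm{X}_{p\to q}.
\]
We output the second-to-last quantity.
\end{proof}

\appendix

\section{Further Analysis of the Certificate}\label{app:tight}

The exponent of $d$ in Theorem~\ref{thm:full} is exact for our certificate.

\begin{observation}
For all even $q\ge4$, all $t\ge2$ and all $d$, there is a matrix $X$ with $d$ columns such that $\lambda=(q-1)!!$ and $Z^{1/N}\ge d^{(q-2)/16+1/t}$.
\end{observation}

\begin{proof}
Let $T$ be the $q$-th moment tensor of $N(0,I)$, so that $\lambda=(q-1)!!$.
It is the moment tensor of a finite matrix: use a product Gauss--Hermite quadrature, and absorb the positive weights by rescaling the rows.

By Wick's formula, $T$ is the sum over all pairings of its legs of the corresponding products of identity matrices.
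Choosing a pairing at every copy of $T$ partitions the edges of $G_{[m]}$ into closed loops, and contributes $d^{\#\text{loops}}$ to $Z$.
All contributions are positive, so one choice suffices.

At each copy of $T$, pair the two legs on the cycle of its ring.
In each ring, pair open leg $2j-1$ with open leg $2j$ for every $j\le m/2$.
The cycles of the rings give $2m^m$ loops.
Every other loop alternates between two directions $2j-1$ and $2j$, and closes after visiting four points.
Each of the $m^m$ points lies on $m/2$ such loops, so there are $m^{m+1}/8$ of them.
Thus $Z\ge d^{m^m(2+m/8)}$, and taking the $N$-th root proves the claim.
\end{proof}

\section{Robust Mean Estimation}\label{app:mean}

We use the filtering method \cite{DKK17}, with scores taken from a sum-of-squares relaxation; compare \cite{KSS18}.

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
Let $\ell\ge q$ be the degree from Theorem~\ref{thm:sosintro}.
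A \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials of degree at most $\ell$ such that $\pE1=1$ and $\pE P\ge0$ whenever $P\ge0$ has a degree-$\ell$ proof from $\norm{v}^2=1$.
For any such $\pE$, put
\[
  |z|=\bigl(\pE\ip{z,v}^q\bigr)^{1/q}.
\]
The function $|z|^q$ is even and $q$-homogeneous.
It is convex, since its Hessian $q(q-1)\pE\ip{z,v}^{q-2}vv^\top$ is positive semidefinite.
Hence $|\cdot|$ is a seminorm.
Theorem~\ref{thm:sosintro} gives $\E_i|x_i-\mu|^q\le\gamma^q$.

\medskip\noindent\textbf{The algorithm.}
Let $y_1,\dots,y_n$ be the input, and let $H$ be the set of uncorrupted indices.
Start with weights $w_i=1/n$.
In each round, let $\mu_w=\sum_iw_iy_i/\sum_iw_i$, and solve the semidefinite program
\[
  \sigma^q=\max_{\pE}\ \sum_iw_i\,\pE\ip{y_i-\mu_w,v}^q .
\]
If $\sigma\le4\gamma$, output $\mu_w$.
Otherwise let $\tau_i=|y_i-\mu_w|^q$ for the optimal $\pE$, and multiply each $w_i$ by $1-\tau_i/\max_{j:w_j>0}\tau_j$.
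Each update sets a new weight to zero, so there are at most $n$ rounds.

\medskip\noindent\textbf{Analysis.}
We maintain the invariant that the total weight removed from $H$ is at most the total weight removed from its complement.
It implies $\sum_{i\in H}w_i\ge1-2\eta$.
From $\sum_i(x_i-\mu)=0$ and $\sum_iw_i(y_i-\mu_w)=0$ we get
\[
  \sum_{i\in H}w_i\,(\mu_w-\mu)=\sum_{i\notin H}w_i(y_i-\mu_w)-\sum_i\bigl(\tfrac1n-w_i\mathbf 1_{i\in H}\bigr)(x_i-\mu).
\]
The coefficients in the two sums on the right are nonnegative and add up to at most $\eta$ and $2\eta$, respectively.
By H\"older's inequality, for every pseudo-expectation,
\begin{equation}\label{eq:mean}
  |\mu_w-\mu|\le\frac{\eta^{1-1/q}\sigma+(2\eta)^{1-1/q}\gamma}{1-2\eta}\le3\eta^{1-1/q}(\sigma+\gamma).
\end{equation}

Suppose $\sigma>4\gamma$.
Since $\eta^{1-1/q}\le40^{-3/4}<1/15$, inequality \eqref{eq:mean} gives $|\mu_w-\mu|\le\sigma/4$.
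By the triangle inequality,
\[
  \Bigl(\sum_{i\in H}w_i\tau_i\Bigr)^{1/q}\le\gamma+|\mu_w-\mu|\le\sigma/2 .
\]
So $H$ accounts for at most a $2^{-q}$ fraction of $\sum_iw_i\tau_i=\sigma^q$, and the update preserves the invariant.

At termination $\sigma\le4\gamma$.
Evaluation at any unit vector is a pseudo-expectation, so \eqref{eq:mean} gives $\norm{\mu_w-\mu}\le15\gamma\,\eta^{1-1/q}$.
The factor $2^{-q}$ above leaves enough slack to solve the semidefinite programs only approximately.
\end{proof}

\end{document}
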